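\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ed}[1]{\overset{#1}{\text{---}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Equivalence classes of Pauli gradings]{Real Graded Division Algebras: the Equivalence Classes of Pauli Gradings}
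\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of real graded division algebras by Bahturin and Zaicev leaves the case of Pauli gradings as an orbit problem. We show that this problem is finite for groups of exponent $p^3$, tame for exponent $p^4$ and wild for exponent $p^5$, for every prime $p$. In the first two cases each algebra is a unique tensor product of indecomposable ones. There are seventeen of these for $p^3$; for $p^4$ they correspond to the indecomposable modules, up to duality, over a tame $\FF_p$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

All algebras below are associative, unital and finite-dimensional, and all grading groups are finite abelian. A graded algebra is a \textit{graded division algebra} if its nonzero homogeneous elements are units. Such algebras take the place of division algebras in the graded version of Wedderburn's theorem. Two of them are \textit{equivalent} if some algebra isomorphism carries homogeneous components onto homogeneous components.

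The real graded division algebras that are simple were classified in \cite{BZ16} and \cite{RE}. Bahturin and Zaicev \cite{BZ} treated the general case up to equivalence, and Bahturin, Elduque and Kochetov \cite{BEK} up to graded isomorphism. The answer in \cite{BZ} is a list of tensor products of basic algebras in every case but one. The exception is the case of \textit{Pauli gradings}, where the identity component is a central copy of $\C$. Here equivalence is reduced to the orbits of $\Aut G$ on the alternating bicharacters $\beta$ of the support $G$, and the orbits are not determined.

These orbits are known when $\beta$ is nondegenerate \cite{Zh}. They are also known in substance when $\beta$ has prime order, from the theory of $p$-groups with commutator subgroup of order $p$ \cite{Bl}. On the other hand, Sergeichuk \cite{Se} (see also \cite{BLS}) proved that the classification of $p$-groups with central cyclic commutator subgroup of order $p^2$ is \textit{wild}: it contains the classification of pairs of matrices up to simultaneous similarity. So one cannot expect a list for all $G$, and the question is how far a classification can go.

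We answer this question in terms of the exponent of $G$ and the order of $\beta$, for all primes, including $2$. It suffices to consider $p$-groups. In Theorem \ref{tfinite} we show that for exponent dividing $p^3$ every Pauli grading is equivalent to exactly one tensor product of algebras from an explicit list of seventeen. In Theorem \ref{tsplit}, the central result, we prove that for exponent dividing $p^4$ the group $G$ is always the direct sum of two subgroups on which $\beta$ is trivial. In Theorem \ref{ttame} we deduce unique factorization for this exponent and identify the factors with the indecomposable modules, up to duality, over the tame algebra of triangular $2\times2$ matrices over $\FF_p[t]/(t^4)$. We do not write out these modules. In Theorem \ref{twild} we show that both bounds are sharp, already for $\beta$ of order $p^2$. There is no finite list for $p^4$, while for $p^5$ the splitting theorem fails and the problem is wild. Theorem \ref{tMain} collects these results.

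Several ideas come from elsewhere. Comparing a form with its underlying object in a Krull--Schmidt category is the method of \cite{QSS}. The model for Theorem \ref{tsplit} is R.~Scharlau's theorem on pairs of alternating forms \cite{Sc}. Our passage to a filtered module is dual to the use of valuated groups in \cite{RW}, and cyclic chains of lattices like ours occur in \cite{JKS}. The change of rings in Section \ref{sring} is in the spirit of \cite{CB}. Schlegel \cite{Sl} has recently obtained an analogous change of rings for subgroups of $p^6$-bounded groups. Another relevant paper is \cite{KK}, which classifies homomorphisms with $p^2$-bounded target.

\section{Preliminaries}

\subsection{Pauli gradings}

We write groups additively and let $\zeta$ be the standard isomorphism of $\QQ/\ZZ$ onto the group of complex roots of unity. For an alternating biadditive map $\beta:G\times G\to\QQ/\ZZ$, let $\cP(G,\beta)$ be the complex twisted group algebra with $X_gX_h=\zeta(\beta(g,h))X_hX_g$. Viewed as a real graded algebra, it will be called a \textit{Pauli algebra}.

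\begin{theorem}[{\cite[Section 5]{BZ}}]\label{tBZ}
Every real graded division algebra with central $2$-dimensional identity component is isomorphic to a Pauli algebra. The real algebras $\cP(G,\beta)$ and $\cP(G',\beta')$ are equivalent if and only if $(G',\beta')$ is isomorphic to $(G,\beta)$ or to $(G,-\beta)$.
\end{theorem}

Orthogonal sums of pairs $(G,\beta)$ correspond to graded tensor products. \textit{All tensor products of Pauli algebras are taken over $\C$.} Note that $G$ is the orthogonal sum of its Sylow subgroups.

\subsection{Forms and pairings}

Fix a prime $p$. We need two rings of coefficients: $\cO$ is either the ring of $p$-adic integers, with $\pi=p$, or $\FF_p[[t]]$, with $\pi=t$. Let $\KK$ be its field of fractions and $\nu$ the valuation. For a finite $\cO$-module $G$ we set $G[a]=\{g\mid\pi^ag=0\}$. An element has \textit{length} $a$ if its annihilator is $\pi^a\cO$. A \textit{basis} of $G$ consists of generators of the summands in a cyclic decomposition.

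A \textit{form} is a finite module $G$ with an alternating bilinear map $\beta:G\times G\to\KK/\cO$. Its radical is denoted by $\rad G$. A \textit{pairing} $Y=(A,B,b)$ consists of two finite modules and a bilinear map $b:A\times B\to\KK/\cO$. A form or a pairing is \textit{$n$-bounded} if its modules are killed by $\pi^n$.

A pairing is the same as a homomorphism $A\to\Hom(B,\KK/\cO)$, that is, a finite module over the ring $T_2(\cO)$ of triangular $2\times2$ matrices. So the Krull--Schmidt theorem holds for pairings. The endomorphisms of $Y$ are the pairs $\vp\in\End A$, $\psi\in\End B$ with $b(\vp x,y)=b(x,\psi y)$. Interchanging $A$ and $B$ gives the \textit{transpose} $Y^\top$.

Let $H(Y)$ be the form on $A\oplus B$ that vanishes on $A\times A$ and $B\times B$ and equals $b$ on $A\times B$. Forms isomorphic to some $H(Y)$ are called \textit{split}.

\begin{lemma}\label{lH}
A split form is isomorphic to its negative. We have $H(Y)\cong H(Y')$ if and only if $Y'$ is obtained from $Y$, up to isomorphism, by transposing some indecomposable summands.
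\end{lemma}

\begin{proof}
Multiplication by $-1$ on $A$ changes the sign of the form. It also gives $H(Y^\top)\cong H(Y)$. Since $H$ takes direct sums to orthogonal sums, the condition is sufficient. If $(G,\beta)=H(Y)$, then the pairing $(G,G,\beta)$ is isomorphic to $Y\oplus Y^\top$, so necessity follows from the Krull--Schmidt theorem.
\end{proof}

\section{Basic algebras}

Consider a path whose vertices and edges are labelled by positive integers, the label of an edge being at most those of its ends. It defines a form with one basis vector $e_v$ for each vertex $v$, whose length is the label of $v$. We put $\beta(e_u,e_v)=\pm\pi^{-\ell}$ if $u,v$ are joined by an edge with label $\ell$, and $\beta(e_u,e_v)=0$ if they are not joined. The signs do not matter, because we may negate basis vectors. Assigning the vertices alternately to $A$ and $B$, we write this form as $H(Y)$, where the nonzero values of $b$ on basis vectors are the $\pi^{-\ell}$. We call $Y$ and $Y^\top$ the \textit{pairings of the path}.

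A path, or its form, is \textit{basic} if it is a single vertex $[a]$, a single edge $[a\ed{\ell}b]$ with $\ell\le a\le b$, or one of
\begin{align*}
E_1&=[1\ed{1}2\ed{2}3], & E_2&=[1\ed{1}3\ed{2}3],\\
E_3&=[1\ed{1}3\ed{2}3\ed{1}1], & E_4&=[3\ed{1}1\ed{1}2\ed{2}3].
\end{align*}
The corresponding \textit{basic algebra} has one homogeneous generator $X_v$ over $\C$ for each vertex. The relations are $X_v^{p^a}=1$ for a vertex with label $a$, and $X_uX_v=\zeta(p^{-\ell})X_vX_u$ for an edge with label $\ell$ whose left end is $u$ and right end is $v$. All other pairs of generators commute.

Different basic paths give nonisomorphic forms, since they differ in the module or in the annihilator of $\beta$. Exactly $3+10+4=17$ basic forms are $3$-bounded.

\begin{lemma}\label{lind}
The pairings of basic paths are indecomposable.
\end{lemma}

\begin{proof}
This is clear for a vertex and for an edge. Name the vertices, from left to right, $z,x,y$ in $E_1$ and $E_2$, then $z,x,y,z'$ in $E_3$, and $w,z,x,y$ in $E_4$. Let $A=\langle z,y\rangle$ and let $(\vp,\psi)$ be an endomorphism. In each of $A$ and $B$ the basis vectors have distinct lengths. So it suffices to show that all diagonal entries of $\vp$ and $\psi$ are congruent modulo $\pi$, for then $(\vp,\psi)$ is invertible or nilpotent.

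Evaluate $b(\vp\,\cdot,\cdot)=b(\cdot,\psi\,\cdot)$ at $(y,x)$, at $(z,x)$ and, in $E_3$, at $(y,z')$. This gives the congruence for the two ends of each of these edges. In $E_4$, evaluation at $(y,w)$ shows that the coefficient of $x$ in $\psi w$ lies in $\pi\cO$. Evaluation at $(z,w)$ then gives the last congruence.
\end{proof}

\section{Case of exponent $p^3$}

Let $i:T\to G$ be a homomorphism that preserves the forms. We say that $h\in T$ \textit{matches} $g\in G$ if $\beta(h,x)=\beta(g,ix)$ for all $x\in T$.

\begin{lemma}\label{lmatch}
Let $T$ be a basic form other than a vertex. Fix a basis of $G$, and suppose that each basis vector, of length $a$ say, is matched by an element of $T[a]$. Then $i$ embeds $T$ as an orthogonal summand.
\end{lemma}

\begin{proof}
There is a homomorphism $r:G\to T$ such that $rg$ matches $g$ for all $g$. Then $ri-1$ maps $T$ into $\rad T$. By Lemma \ref{lind} and the Krull--Schmidt theorem, $\rad T$ contains no nonzero direct summand of $T$. By Fitting's lemma $ri-1$ is nilpotent, so $ri$ is invertible. Hence $G=iT\oplus\Ker r$, and the sum is orthogonal.
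\end{proof}

\begin{lemma}\label{ledge}
Suppose that $\pi\beta=0$, or that the lengths of the basis vectors of $G$ differ by at most $1$. Then $G$ is an orthogonal sum of vertices and edges.
\end{lemma}

\begin{proof}
We may assume $\beta\neq0$. Let $\ell$ be minimal with $\pi^\ell\beta=0$, and put $\omega=\pi^{\ell-1}\beta$. Choose $x\in G[a]$ with $\omega(x,G)\ne0$ and $a$ minimal. Then choose $y\in G[b]$ with $\beta(x,y)=\pi^{-\ell}$ and $b$ minimal. We have $\ell\le a\le b$, so $x,y$ define a map from $T=[a\ed{\ell}b]$ to $G$.

A basis vector of length $c$ is matched by some $\gamma x+\delta y$, where $\gamma\in\pi\cO$ if $c<a$ and $\delta\in\pi\cO$ if $c<b$. If $\ell=1$, coefficients in $\pi\cO$ can be replaced by $0$. In the other case $a,b\le c+1$. Either way the matching element lies in $T[c]$. Apply Lemma \ref{lmatch} and induction.
\end{proof}

\begin{proposition}\label{p3}
Every $3$-bounded form is an orthogonal sum of basic forms.
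\end{proposition}

\begin{proof}
Suppose that $G\neq0$ has no basic orthogonal summand. Two elements of $G[a]$ with $\beta(x,y)=\pi^{-a}$ would span a nondegenerate submodule, hence a summand $[a\ed{a}a]$. So, writing $Z=G[1]$ and $\omega=\pi\beta$, we have
\[
\beta(Z,Z)=0,\qquad \omega(G[2],G[2])=0,\qquad \pi\omega=0.
\]
Let $N$ be the radical of $\omega$. Then $G/N$ is a symplectic space over $\FF_p$. Each of the first three steps produces a basic summand, by Lemma \ref{lmatch}, unless its claim holds.

\textbf{Step I.} \textit{We have $\beta(Z,N\cap G[2])=0$. If $z\in Z$ and $\beta(z,G[2])=0$, then $\beta(z,N)=0$.}

Otherwise there are $b\in\{2,3\}$, $z\in Z$ and $w\in N\cap G[b]$ with $\beta(z,w)=\pi^{-1}$ and $\beta(z,G[b-1])=0$. Every $g$ is matched by a combination of $z$ and $w$, and by a multiple of $z$ if $g\in G[b-1]$. So $[1\ed{1}b]$ splits off.

\textbf{Step II.} \textit{We have $\beta(Z,N)=0$.}

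Suppose that $\beta(z,w)=\pi^{-1}$ with $z\in Z$, $w\in N$. By Step I there are $x\in G[2]$ and $y\in G$ such that
\begin{equation}\label{exy}
\beta(\cdot,x)=\beta(\cdot,w)\ \text{ on }Z,\qquad \omega(y,\cdot)=\beta(z,\cdot)\ \text{ on }G[2].
\end{equation}
Then $\omega(y,x)=\beta(z,x)=\pi^{-1}$. Multiplying $y$ by an element of $1+\pi\cO$, we get $\beta(y,x)=\pi^{-2}$. Add a multiple of $x$ to $y$ to get $\beta(z,y)=0$. Then add multiples of $\pi x$ and $\pi y$ to $w$ to get $\beta(w,x)=\beta(w,y)=0$. These changes preserve \eqref{exy}, and now $w,z,x,y$ define a map $E_4\to G$.

The products of $\alpha z+\gamma x+\delta y+\ve w$ with $z,x,y,w$ are, respectively,
\[
-(\gamma+\ve)\pi^{-1},\qquad \alpha\pi^{-1}+\delta\pi^{-2},\qquad -\gamma\pi^{-2},\qquad \alpha\pi^{-1}.
\]
So every $g\in G$ is matched. If $g\in G[2]$, then $\delta\in\pi\cO$, and by \eqref{exy} we can take $\ve=0$. If $g\in Z$, then also $\gamma\in\pi\cO$, and by \eqref{exy} we can take $\delta=0$. Thus $E_4$ splits off.

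\textbf{Step III.} By Step II, for each $z\in Z$ there is $y_z\in G$, unique modulo $N$, with $z-\pi y_z\in\rad G$. \textit{We claim that $y_z\in N+G[2]$.}

If this fails, one of the following cases occurs. We write $y=y_z$ and $y'=y_{z'}$.
\begin{enumerate}
\item[(a)] For some $z$ we have $\omega(y,G[2])\ne0$. Choose $x\in G[2]$ with $\beta(y,x)=\pi^{-2}$. Then $z,x,y$ define a map $E_1\to G$.
\item[(b)] Case (a) does not occur, and $\omega(y,y')\neq0$ for some $z,z'$. After scaling, $\beta(y,y')=\pi^{-2}$. Then $z,y',y,z'$ define a map $E_3\to G$.
\item[(c)] Neither (a) nor (b) occurs, and $y\notin N+G[2]$ for some $z$. Choose $x$ with $\omega(x,G[2])=0$ and $\beta(y,x)=\pi^{-2}$. Then $z,x,y$ define a map $E_2\to G$.
\end{enumerate}
The element $z-\pi y$, and also $z'-\pi y'$ in case (b), lies in the radical both in the basic form and in $G$. So it is enough to match the products with the generators other than $z,z'$.

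In case (b), every $g$ is matched by a combination of $y,y'$, and every $g\in G[2]$ by a combination of $z,z'$. In cases (a) and (c), every $g$ is matched by some $\alpha z+\gamma x+\delta y$, and we can take $\delta=0$ if $g\in G[2]$. In case (a), $\gamma\in\pi\cO$ for $g\in Z$. In case (c), $\gamma\in\pi\cO$ for $g\in G[2]$, and we can take $\gamma=0$ for $g\in Z$, because $\beta(g,y)=\omega(y_g,y)=0$. In each case the basic form splits off.

\textbf{Step IV.} We can now choose $y_z\in G[2]$, so that $z-\pi y_z\in Z\cap\rad G$. If $z\notin\pi G$, this element spans an orthogonal summand $[1]$. Hence $Z\subset\pi G$, so all basis vectors have length $2$ or $3$. Lemma \ref{ledge} gives a contradiction.
\end{proof}

Combining Lemma \ref{ledge} and Proposition \ref{p3} with Theorem \ref{tBZ} and Lemmas \ref{lH} and \ref{lind}, we obtain the following.

\begin{theorem}\label{tfinite}
Let $G$ be a finite abelian $p$-group. If $p^3G=0$, then $\cP(G,\beta)$ is equivalent to a tensor product of copies of the seventeen basic algebras with labels at most $3$. If $p\beta=0$, it is equivalent to a tensor product of basic algebras of the types $[a]$ and $[a\ed{1}b]$. In both cases the factors are unique up to order.
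\end{theorem}

\section{Case of exponent $p^4$. Splitting}

A \textit{partial polarization} of a symplectic vector space $(W,\Omega)$ is a decomposition $W=A\oplus B\oplus C$ with $A,B$ isotropic and $C=(A\oplus B)^\perp$. It is \textit{nontrivial} if $A\ne0$, and a \textit{polarization} if $C=0$. If $\vp$ is the projection onto $A$, then its adjoint $\vp^*$ is the projection onto $B$. The decomposition \textit{respects} a subspace or a lattice if both $\vp$ and $\vp^*$ preserve it.

We will encode a $4$-bounded form by eight lattices. These reduce to two symplectic spaces over $\FF_p$ with four subspaces each, and we begin with such spaces.

\subsection{Four subspaces}

A \textit{system} is a finite-dimensional $\FF_p$-space $W$ with subspaces $U_c$ indexed by the even classes $c\in\ZZ/8$. Systems are representations of a quiver of type $\widetilde D_4$. An indecomposable system is \textit{preprojective}, \textit{regular} or \textit{preinjective} according as its defect $\sum\dim U_c-2\dim W$ is negative, zero or positive. The same terms apply to direct sums of systems of one kind. We use the following standard facts \cite{DR}.
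\begin{enumerate}
\item[(F1)] Order the three kinds as just listed. If $X$ is of a later kind than $Y$, then $\Hom(X,Y)=0$ and $\Ext^1(Y,X)=0$.
\item[(F2)] The regular systems form an exact abelian subcategory of the category of representations. Its indecomposable objects are uniserial, and each is determined by its socle and its length in this subcategory.
\item[(F3)] The six one-dimensional systems with exactly two nonzero $U_c$ are simple objects of this subcategory.
\end{enumerate}

The intersections $U_c\cap U_d$ are the spaces of morphisms from the systems in (F3). So \textit{in an indecomposable regular system at most one of the six intersections is nonzero, and that one has dimension $1$}. For odd $c$ we write $K_c(W)=U_{c-1}\cap U_{c+1}$.

A bilinear map on $X\times Y$ is \textit{compatible} if it vanishes on $U_c\times U_{c+4}$ for all $c$. Such maps are the morphisms $X\to DY$, where $DY$ is the dual space whose $c$th subspace is the annihilator of $U_{c+4}$. The duality $D$ changes the sign of the defect. A system is \textit{symplectic} if it has a symplectic form $\Omega$ with $U_{c+4}=U_c^\perp$. In this case $W\cong DW$.

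\begin{lemma}\label{liso}
A compatible alternating form on an indecomposable regular system $Y$ is zero.
\end{lemma}

\begin{proof}
Suppose not, and replace $Y$ by its image in $DY$. By (F2) this is again indecomposable and regular, and the form is now nondegenerate. Since the defect is zero, $Y$ is symplectic, say of dimension $2n$. The numbers
\begin{align*}
\dim(U_0\cap U_2)-\dim(U_4\cap U_6)&=\dim U_0+\dim U_2-2n,\\
\dim(U_0\cap U_6)-\dim(U_4\cap U_2)&=\dim U_0-\dim U_2
\end{align*}
have the same parity. Hence these four intersections vanish and all $U_c$ have dimension $n$. The dimensions of $U_0\cap U_4$ and $U_2\cap U_6$ are both congruent to $n$ modulo $2$, so they vanish too.

Let $e$ and $f$ be the orthogonal projections onto $U_0$ and $U_2$, and let $T$ be the restriction of $ef$ to $U_0$. We have $Y=U_0\oplus fU_0$. A decomposition of $U_0$ into $T$-invariant subspaces $M$ would decompose $Y$ into the subspaces $M\oplus fM$, which are invariant under $e$ and $f$. So $U_0$ is an indecomposable $\FF_p[T]$-module and has a cyclic vector $x$. Since $T$ is self-adjoint,
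\[
\Omega(x,T^{2j}x)=\Omega(T^jx,T^jx)=0,\qquad \Omega(x,T^{2j+1}x)=\Omega(fT^jx,fT^jx)=0.
\]
Thus $U_0$ is isotropic, contrary to $U_0\cap U_4=0$.
\end{proof}

\begin{lemma}\label{lsing}
A symplectic system $W$ without regular summands has a polarization $A\oplus B$ that respects all $U_c$ and has $K_c(W)\subset A$ for all odd $c$.
\end{lemma}

\begin{proof}
Write $W=A\oplus X$ with $A$ preinjective and $X$ preprojective. By (F1), $A$ is isotropic and contains all $K_c(W)$, and $\Omega$ identifies $A$ with $DX$. The group $\Ext^1(X,DX)$ is the cokernel of the map that restricts a bilinear form on $X$ to the four products $U_c\times U_{c+4}$. By (F1) this map is onto.

Write $\Omega|_X=\sigma_0-\sigma_0^\top$ with $\sigma_0$ bilinear. Choose $\tau$ equal to $\sigma_0$ on $U_0\times U_4$ and $U_2\times U_6$, and zero on $U_4\times U_0$ and $U_6\times U_2$. Then $\sigma=\sigma_0-\tau-\tau^\top$ is compatible, and $\Omega|_X=\sigma-\sigma^\top$. Define a morphism $h:X\to A$ by $\Omega(hx,y)=-\sigma(x,y)$. Its graph is the required isotropic complement $B$.
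\end{proof}

\begin{lemma}\label{lreg}
Let $W$ be a symplectic system with a nonzero regular summand, and let subspaces $J_c\subset K_c(W)$ be given for odd $c$. Then $W$ has a partial polarization that respects all $U_c$ and $J_c$ and in which $A$ and $B$ are indecomposable regular systems.
\end{lemma}

\begin{proof}
Let $Y$ be an indecomposable regular summand of greatest length, and $Y'=DY$. Morphisms $i:Y\to W$ and $j:Y'\to W$ have adjoints $i^*:W\to Y'$ and $j^*:W\to Y$. Write $i\perp j$ if $j^*i$ is not invertible. Since $Y$ is a summand, there are pairs with $i\not\perp j$. By Lemma \ref{liso}, any such pair gives a partial polarization respecting the $U_c$, with $A=iY$, $B=jY'$ and $\vp=i(j^*i)^{-1}j^*$.

Let $M$ be the set of those $i$ for which $iK_c(Y)\subset J_c$ for all $c$, and define $M'$ in the same way for $j$. Choose a pair $i\not\perp j$ satisfying as many of the two conditions $i\in M$, $j\in M'$ as possible. Then
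\[
(i\in M\ \text{ or }\ M\perp j)\qquad\text{and}\qquad(j\in M'\ \text{ or }\ i\perp M').
\]
If $i\in M$, then $\vp$ preserves every $J_c$.

Suppose that $i\notin M$, so that $M\perp j$. Then $K_c(Y)\ne0$ for a unique $c$. This space is the socle of $Y$; let $s$ span it. Write $W=W'\oplus W''$, where $W'$ collects the preinjective summands and the copies of $Y$ in some decomposition of $W$. Every element of $K_c(W')$ equals $i_1s$ for some morphism $i_1:Y\to W'$; for the preinjective summands this follows from the vanishing of $\Ext^1$ in (F1). If the element lies in $J_c$, then $i_1\in M$, so $j^*i_1$ is not injective and kills $s$. Therefore the restriction of $j^*$ to $J_c$ factors through the projection $J_c\to K_c(W'')$.

By (F1) and (F2), each indecomposable summand of $W''$ with $K_c\ne0$ is isomorphic to a proper subobject of $Y$. So there is a morphism $r:W\to W''\to Y$ that agrees with $j^*$ on $J_c$ and has image in the maximal proper regular subobject of $Y$. Replace $j^*$ by $j^*-r$. Now $j^*J_c=0$, so $\vp$ kills all four given subspaces. The change in $j$ vanishes on the socle of $Y'$. Hence it affects neither the relation $\perp$ nor the condition $j\in M'$.

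If $j\notin M'$, we change $i$ in the same way. This does not affect the condition $i\in M$ or the equality $j^*J_c=0$. In the end both $\vp$ and $\vp^*$ preserve every $J_c$.
\end{proof}

\subsection{Two symplectic spaces}

We use the same language for systems indexed by the odd classes of $\ZZ/8$. For these, $K_c$ is defined for even $c$.

\begin{lemma}\label{ltwo}
Let $W_0$ and $W_1$ be symplectic systems, not both zero, indexed by the even and the odd classes. Let $\rho:W_1\to W_0$ be linear, with adjoint $\rho^*$, and let $\rho\rho^*=0$, $\rho^*\rho=0$. Suppose that
\begin{align*}
\rho U_c&\subset K_c(W_0)\quad(c\text{ odd}), & \im\rho&=\textstyle\sum\rho U_c,\\
\rho^* U_c&\subset K_c(W_1)\quad(c\text{ even}), & \im\rho^*&=\textstyle\sum\rho^* U_c.
\end{align*}
Then there are partial polarizations $W_i=A_i\oplus B_i\oplus C_i$, not both trivial, that respect all $U_c$ and satisfy $\rho A_1\subset A_0$, $\rho B_1\subset B_0$, $\rho C_1\subset C_0$.
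\end{lemma}

\begin{proof}
The last condition says that $\rho\vp_1=\vp_0\rho$ and $\rho\vp_1^*=\vp_0^*\rho$. Taking adjoints, we see that it is equivalent to the same condition for $\rho^*$. So the statement is symmetric in $W_0$ and $W_1$.

If neither system has a regular summand, Lemma \ref{lsing} gives polarizations with $\im\rho\subset A_0$ and $\im\rho^*\subset B_1$. Then $B_1\subset(\im\rho^*)^\perp=\Ker\rho$, and we are done.

Otherwise we may assume that $W_0$ has a regular summand. Apply Lemma \ref{lreg} with $J_c=\rho U_c$. Suppose that $\vp_0\rho\ne0$. Since $\vp_0J_c\subset J_c\cap K_c(A_0)$, there is exactly one $c$ with $\vp_0J_c\neq0$, and this space is spanned by a vector $s\in J_c$. Choose $u\in U_c$ with $\rho u=s$, and define $v\in W_1$ by
\[
\vp_0\rho x=\Omega(x,v)s\qquad(x\in W_1).
\]
Then $\Omega(u,v)=1$. We have $v\in\im\rho^*$, so $\rho v=0$. Also $v\perp U_d$ for $d\neq c$, that is, $v\in U_d$ for $d\ne c+4$. The operator $\theta x=\Omega(x,v)u$ preserves all $U_d$, and hence so does $\theta^*$.

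If $\vp_0^*\rho\ne0$, define $c',u',v',\theta'$ in the same way from $\vp_0^*$. When both sets of vectors are defined, $\Omega(u,v')=\Omega(u',v)=\Omega(v,v')=0$. We can also arrange $\Omega(u,u')=0$. This is automatic if $c'=c+4$; otherwise $v\in U_{c'}$, and we add a multiple of $v$ to $u'$.

Put $A_1=\langle u,v'\rangle$ and $B_1=\langle v,u'\rangle$, omitting undefined vectors. The projections are $\theta+\theta'^*$ and $\theta^*+\theta'$, so all $U_d$ are respected. Clearly $\rho A_1\subset A_0$ and $\rho B_1\subset B_0$. Finally, $\rho C_1\subset C_0$ because $C_1$ is orthogonal to $v$ and $v'$.
\end{proof}

\subsection{Eight lattices}

Let $(V,\Omega)$ be a symplectic space over $\KK$. For a full $\cO$-lattice $L\subset V$, put $L^\#=\{x\mid\Omega(x,L)\subset\cO\}$.

\begin{proposition}\label{plat}
Let $\Lambda_c$, $c\in\ZZ/8$, be lattices in $V$. Suppose that $\Lambda_{c+4}=\Lambda_c^\#$ for even $c$, and that for odd $c$
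\[
\Lambda_{c+4}=\pi\Lambda_c^\#,\qquad \pi(\Lambda_{c-1}+\Lambda_{c+1})\subset\Lambda_c\subset\Lambda_{c-1}\cap\Lambda_{c+1}.
\]
Then $V$ has a polarization respecting all $\Lambda_c$.
\end{proposition}

\begin{proof}
Let $V\ne0$. It suffices to find a nontrivial partial polarization respecting the lattices, since we can then apply induction to $C$.

\textbf{Step I.} Let $N_c(x)=\sup\{j\mid x\in\pi^j\Lambda_c\}$ for even $c$. For odd $c$ add $\frac12$ to this number. The hypotheses give $|N_c(x)-N_{c+1}(x)|\le\frac12$ for $x\ne0$, and $\nu(\Omega(x,y))\ge N_c(x)+N_{c+4}(y)$. So, if $|c-d|$ denotes the distance in the cycle $\ZZ/8$,
\begin{equation}\label{enorm}
\nu(\Omega(x,y))\ge N_c(x)+N_d(y)-2+\tfrac12|c-d|.
\end{equation}
Suppose that equality holds for $c=d$ and some nonzero $x,y$. The partial polarization with $A=\KK x$, $B=\KK y$ has $\vp z=\Omega(z,y)\Omega(x,y)^{-1}x$. By \eqref{enorm} and the inequality $N_d(x)\ge N_c(x)-\frac12|c-d|$, we get $N_d(\vp z)\ge N_d(z)$ for all $d$. The same holds for $\vp^*$, so all lattices are respected.

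We may therefore assume that \eqref{enorm} is strict for $c=d$, where both sides are integers. Let $P_0$ and $Q_0$ be the sums of the even and of the odd $\Lambda_c$. Then
\[
\Omega(P_0,P_0)\subset\pi^{-1}\cO,\qquad \Omega(P_0,Q_0)\subset\pi^{-1}\cO,\qquad \Omega(Q_0,Q_0)\subset\cO.
\]

\textbf{Step II.} Consider pairs of lattices $P\supset P_0$, $Q\supset Q_0$ with
\[
\pi P\subset P^\#\subset Q\subset Q^\#\subset P.
\]
Such pairs exist. Indeed, enlarge $Q_0+\pi P_0$ to a lattice $Q$ maximal with $\Omega(Q,Q)\subset\cO$. Since $\Omega$ is alternating, $Q=Q^\#$, and we can take $P=P_0+Q$. Choose a pair with $\dim Q/P^\#$ minimal. Replacing $Q$ by $P^\#+Q_0$, or $P$ by $Q^\#+P_0$, gives another such pair. Hence
\begin{equation}\label{emin}
Q=P^\#+Q_0,\qquad P=Q^\#+P_0.
\end{equation}

The spaces $W_0=P/P^\#$ and $W_1=Q/\pi Q^\#$ are symplectic with respect to $\pi\Omega$ and $\Omega$, taken modulo $\pi$. The even $\Lambda_c$ lie between $P^\#$ and $P$, and the odd ones between $\pi Q^\#$ and $Q$. Their images $U_c$ make $W_0$ and $W_1$ symplectic systems. They are not both zero, since $W_0=0$ implies $W_1=P/\pi P$. The inclusion $Q\subset P$ induces $\rho:W_1\to W_0$, and $\rho^*$ is induced by multiplication by $\pi$. The inclusions between the lattices, together with \eqref{emin}, give all the hypotheses of Lemma \ref{ltwo}. Take the partial polarizations that it provides.

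\textbf{Step III.} We lift these to $V$. Call a vector of $W_i$ \textit{pure} if it lies in $A_i$, $B_i$ or $C_i$. Choose a pure basis $\bar f_i$ of the isotropic space $\im\rho$. Extend it to a pure symplectic basis of $W_0$, with pairs $(\bar f_i,\bar g_i)$ and $(\bar u_j,\bar u_j')$. The vectors $\hat g_i=\rho^*\bar g_i$ form a pure basis of the isotropic space $\im\rho^*$. Extend it to a pure symplectic basis of $W_1$, with pairs $(\hat f_i,\hat g_i)$ and $(\hat v_l,\hat v_l')$. Then $\rho\hat f_i=\bar f_i$, the map $\rho$ kills the vectors $\hat v$, and $\rho^*$ kills the vectors $\bar u$.

Lift $\bar g,\bar u,\hat f,\hat v$ to vectors $g\in P$, $u\in Q^\#$, $f\in Q$, $v\in P^\#$. The lifts $g,u$ can be changed by elements of $P^\#$, and $f,v$ by elements of $\pi Q^\#$. For any choice of lifts,
\[
\nu(\Omega(f_i,g_i))=\nu(\Omega(u_j,u_j'))=-1,\qquad \nu(\Omega(v_l,v_l'))=0.
\]
The product of two vectors from different pairs lies in $\cO$. It lies in $\pi\cO$ if both are among the $f$ and $v$.

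Take one pair and project all other vectors onto its orthogonal complement. By these estimates, the corrections lie in the following lattices.
\[
\begin{array}{c|ccc}
\text{pair}&(f_i,g_i)&(u_j,u_j')&(v_l,v_l')\\ \hline
\text{correction to }g\text{ or }u&\pi P&\pi Q^\#&P^\#\\
\text{correction to }f\text{ or }v&\pi Q+\pi^2P&\pi Q^\#&\pi P^\#
\end{array}
\]
So the new vectors are again lifts. Repeating this for each pair, we make the pairs mutually orthogonal.

The vectors $g,u,f,v$ give bases of $P/Q^\#$, $Q^\#/Q$, $Q/P^\#$, $P^\#/\pi P$, respectively. So they form a basis of $P$, and each lattice in this chain is spanned by multiples of them. Assign each vector to $A$, $B$ or $C$ according to the vector it lifts. This gives a nontrivial partial polarization of $V$. Its projections preserve the chain and induce the given projections on $W_0$ and $W_1$. Hence they preserve every $\Lambda_c$.
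\end{proof}

\begin{theorem}\label{tsplit}
Every $4$-bounded form is split.
\end{theorem}

\begin{proof}
The form on $S=G/\rad G$ is nondegenerate. Splitting off, one at a time, pairs of elements whose product has the greatest length, we write $S$ as an orthogonal sum of forms $[a\ed{a}a]$. So $S=L_4/L_0$, where $L_0\subset L_4$ are mutually dual lattices in a symplectic space $(V,\Omega')$ and $\beta$ is induced by $\Omega'$. Let $L_c$, for $0\le c\le4$, be the preimage in $L_4$ of the image of $G[c]$ in $S$. Then $\pi L_c\subset L_{c-1}\subset L_c$.

Put $\Omega=\pi^{-2}\Omega'$ and, taking duals with respect to $\Omega$,
\begin{gather*}
\Lambda_0=L_0,\quad\Lambda_1=\pi L_1,\quad\Lambda_2=\pi L_2,\quad\Lambda_3=\pi^2L_3,\quad\Lambda_4=\pi^2L_4=\Lambda_0^\#,\\
\Lambda_5=\pi\Lambda_1^\#,\quad\Lambda_6=\Lambda_2^\#,\quad\Lambda_7=\pi\Lambda_3^\#.
\end{gather*}
The inclusions required in Proposition \ref{plat} hold for $c=1,3$, and by duality for $c=5,7$. The resulting polarization induces an idempotent $e\in\End S$ that preserves the image of each $G[c]$ and has isotropic image and kernel.

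Let $q:G\to S$ be the quotient map. Send each basis vector $g$ of $G$, of length $c$, to a preimage of $eqg$ in $G[c]$. This defines $\tilde e\in\End G$ with $q\tilde e=eq$. Since $\End G$ is finite, some power of $\tilde e$ is idempotent, and it still lifts $e$. Its image and kernel are isotropic, so $G$ is split.
\end{proof}

\section{Case of exponent $p^4$. Equivalence}\label{sring}

By Theorem \ref{tsplit} and Lemma \ref{lH}, it remains to understand $4$-bounded pairings.

\begin{proposition}\label{pring}
There is a bijection between the isomorphism classes of $4$-bounded pairings over the $p$-adic integers and over $\FF_p[[t]]$. It preserves direct sums, transposes, the lengths of the basis vectors of $A$ and $B$, and the least $m$ with $\pi^mb=0$.
\end{proposition}

\begin{proof}
For a $4$-bounded pairing $Y=(A,B,b)$, the pairing $Y'=(A/A[1],B/B[1],\pi b)$ is $3$-bounded. Apply Proposition \ref{p3} to $H(Y')$. By Lemmas \ref{lH} and \ref{lind}, $Y'$ is a direct sum of uniquely determined pairings of basic paths.

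A basis of $A/A[1]$ lifts to part of a basis of $A$, with all lengths increased by $1$; the remaining basis vectors have length $1$. The same holds for $B$. So in suitable bases $\{e_i\}$, $\{f_j\}$,
\[
b=b_0+\pi^{-1}c.
\]
Here $c$ is a matrix over $\FF_p$. The pairing $b_0$ comes from the paths of $Y'$, with all labels increased by $1$ and with some isolated vertices $[1]$ added. This labelled bipartite graph is an invariant of $Y$, and the same graphs occur for both rings. We show that, for a fixed graph, the relation $b_0+\pi^{-1}c\cong b_0+\pi^{-1}c'$ does not depend on the ring. Keeping the graph and $c$ then defines a bijection, which clearly has the stated properties.

For $\vp\in\End A$ and $\psi\in\End B$, put $\Phi(\vp,\psi)=b_0(\vp\,\cdot,\cdot)-b_0(\cdot,\psi\,\cdot)$. Let $\bar\vp,\bar\psi$ be the matrices induced on $A/\pi A$ and $B/\pi B$. Denote by $\Sigma$ the set of triples $(\bar\vp,\bar\psi,\delta)$ of matrices over $\FF_p$ that arise from pairs with $\Phi(\vp,\psi)=\pi^{-1}\delta$. The two pairings are isomorphic exactly when some triple in $\Sigma$ has $\bar\vp,\bar\psi$ invertible and $\delta=c\bar\psi-\bar\vp^\top c'$. So it suffices to prove that $\Sigma$ does not depend on the ring.

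The graph also defines $A$, $B$ and $b_0$ over $\ZZ[t]$, with $t$ in place of $\pi$ and with values in $\ZZ[t,t^{-1}]/\ZZ[t]$. Over this ring, let $E=\End A\oplus\End B$, let $F$ be the module of all bilinear maps on $A\times B$, and let $F_1\subset F$ consist of those killed by $t$. Reducing $\Phi:E\to F$ modulo $\theta=t-p$ or $\theta=p$ gives the map $\Phi$ for our two rings. Let $\Phi':E\to F/F_1$ be the induced map.

We claim that the cokernel of $\Phi'$ is a free abelian group. The group $E$ has a $\ZZ$-basis of maps $e_i\mapsto t^se_{i'}$ and $f_j\mapsto t^sf_{j'}$, each killing the other basis vectors. The group $F/F_1$ has a $\ZZ$-basis of matrix units $t^{-s}E_{ij}$ with $s\ge2$. Since the graph is a disjoint union of paths, we can give its vertices signs $\ve$ so that two distinct neighbours of any vertex have opposite signs. Multiply each $t^{-s}E_{ij}$ by $\ve(i)\ve(j)$. Then $\Phi'$ sends each basis element, up to sign, to zero, to a basis element or to the difference of two basis elements. The claim follows.

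As $t$ is nilpotent on the cokernel, both choices of $\theta$ act injectively on it. So if $\Phi'(e)=\theta f$, then $f=\Phi'(e')$ for some $e'$, and $e-\theta e'\in\Ker\Phi'$. Thus the kernel of $\Phi'$ modulo $\theta$ is the image of $\Ker\Phi'$. For $e\in\Ker\Phi'$, the corresponding triple is obtained by reducing the matrices of $e$ modulo $(p,t)$ and the coefficients of $\Phi(e)\in F_1$ modulo $p$. This description of $\Sigma$ does not involve $\theta$.
\end{proof}

The $4$-bounded pairings over $\FF_p[[t]]$ are the finite-dimensional modules over the $12$-dimensional algebra
\[
\cT_p=T_2\bigl(\FF_p[t]/(t^4)\bigr),
\]
and transposition is a duality on them. This algebra is \textit{tame}: over the algebraic closure of $\FF_p$, the indecomposable modules of each dimension lie in finitely many families with at most one parameter. Indeed, for a basic connected nonsimple self-injective algebra $\Gamma$ of finite representation type over an algebraically closed field, $T_2(\Gamma)$ is tame of infinite type exactly when $\Gamma$ has Dynkin class $A_3$ \cite{HM}. This is the class of $k[t]/(t^4)$; see also \cite{Sk}.

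For a $\cT_p$-module $M$, let $Y$ be the corresponding pairing of abelian $p$-groups, and write $\cP(M)$ for the Pauli algebra of $H(Y)$. Theorems \ref{tBZ} and \ref{tsplit}, Lemma \ref{lH} and Proposition \ref{pring} give the following.

\begin{theorem}\label{ttame}
Every Pauli algebra whose support is killed by $p^4$ is equivalent to $\cP(M_1)\otimes\cdots\otimes\cP(M_r)$, where the $M_i$ are indecomposable modules over the tame algebra $\cT_p$. Two such products are equivalent if and only if their modules agree up to order, isomorphism and the replacement of some $M_i$ by $M_i^\top$.
\end{theorem}

\section{Case of larger exponents}

Let $n\ge3$, and let $\boldsymbol\omega=(\omega_3,\dots,\omega_n)$ be a tuple of alternating forms on $Z=\FF_p^r$. For $3\le k\le n$, give $S_k=(\ZZ/p^k)^{2r}$ the standard symplectic form $\langle\ ,\ \rangle$, and put $\bar S_k=S_k/pS_k$. Choose an injective linear map $\iota_k:Z\to\bar S_k$ that pulls this form back to $\omega_k$. For example, identify $\bar S_k$ with $Z\oplus Z^*$ and take the graph of a suitable bilinear form. On $G=Z\oplus S_3\oplus\cdots\oplus S_n$ define an alternating form by
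\[
\beta(u,v)=p^{-2}\langle u,v\rangle,\qquad\beta(z,u)=p^{-1}\langle\iota_kz,u\rangle\qquad(u,v\in S_k,\ z\in Z),
\]
with $Z$ isotropic and different $S_k$ orthogonal. Then $p^nG=0$ and $p^2\beta=0$. Denote the Pauli algebra of this form by $R(\boldsymbol\omega)$.

\begin{proposition}\label{ptuple}
The algebras $R(\boldsymbol\omega)$ and $R(\boldsymbol\omega')$ are equivalent if and only if $\boldsymbol\omega'$ is simultaneously congruent to $\boldsymbol\omega$ or to $-\boldsymbol\omega$.
\end{proposition}

\begin{proof}
By Witt's theorem, two choices of $\iota_k$ differ by an isometry of $\bar S_k$. This isometry is a product of symplectic transvections, so it lifts to $S_k$. Hence $(G,\beta)$ depends, up to isomorphism, only on the congruence class of $\boldsymbol\omega$. Also, $(G,-\beta)$ is a form of the same kind for $-\boldsymbol\omega$.

Conversely, $p\beta$ induces a symplectic form on $V=G/(pG+G[1])=\bigoplus\bar S_k$. The image $V_k$ of $G[k]$ in $V$ is $\bar S_3\oplus\cdots\oplus\bar S_k$, so $\bar S_k=V_k\cap V_{k-1}^\perp$. The form $\beta$ pairs $Z\cong G[1]/(G[1]\cap pG)$ with $V$. This gives a map $\iota:Z\to V^*\cong V$ whose components are the $\iota_k$. Thus $(G,\beta)$ determines $\boldsymbol\omega$ up to congruence. Apply Theorem \ref{tBZ}.
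\end{proof}

\begin{theorem}\label{twild}
For every prime $p$, the following hold for Pauli algebras with $p^2\beta=0$.
\begin{enumerate}
\item For each $s$ there are at least $p^s$ pairwise nonequivalent algebras with $p^4G=0$ and $|G|=p^{30s}$. So no finite list of tensor factors gives all algebras with $p^4G=0$.
\item To each pair $(X,Y)$ of $s\times s$ matrices over $\FF_p$ one can explicitly assign an algebra with $p^5G=0$ and $|G|=p^{75s}$, so that two algebras are equivalent if and only if the pairs are simultaneously similar.
\item There is a form with $p^5G=0$ that is not split.
\end{enumerate}
\end{theorem}

\begin{proof}
For a rectangular matrix $M$, put $h(M)=\left(\begin{smallmatrix}0&M\\-M^\top&0\end{smallmatrix}\right)$.

(1) Take $n=4$ and $\boldsymbol\omega=(h(I),h(X))$, with $X$ of size $s$. Up to a scalar, $\det(\lambda\omega_3-\omega_4)$ is an invariant of $R(\boldsymbol\omega)$. It is the square of the characteristic polynomial of $X$, for which there are $p^s$ choices. A finite list of factors gives only polynomially many products, as a function of $s$.

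(2) Take $n=5$ and $\omega_k=h(M_k)$, where
\[
M_3=(I\ \ 0),\qquad M_4=(0\ \ I),\qquad M_5=(X\ \ Y).
\]
Similar pairs give congruent tuples. Conversely, regard $M=(M_3,M_4,M_5)$ as a representation of the quiver with two vertices and three parallel arrows. Equivalence of the algebras for $M$ and $M'$ implies $M\oplus M^\top\cong M'\oplus M'^\top$. The map $(M_3,M_4)$ identifies the source of $M$ with two copies of its target, so every nonzero summand of $M$ has dimension vector of the form $(2d,d)$. Those of $M^\top$ have the form $(d,2d)$. By the Krull--Schmidt theorem, $M\cong M'$. If $M_k'=PM_kQ$, the equations for $k=3,4$ give $Q=\operatorname{diag}(P^{-1},P^{-1})$. Hence $X'=PXP^{-1}$ and $Y'=PYP^{-1}$.

(3) Take $n=5$, $r=3$, and let $\omega_3,\omega_4,\omega_5$ be a basis of the space of alternating forms on $Z$. A splitting $G=A\oplus B$ would induce a decomposition $Z=Z_A\oplus Z_B$ and a polarization $V=V_A\oplus V_B$. This polarization respects the $V_k$, hence the $\bar S_k$. We have $\iota Z_A\subset V_A^\perp=V_A$, and likewise for $B$. So all $\omega_k$ vanish on $Z_A$ and on $Z_B$. This is impossible, because one of these spaces has dimension at least $2$.
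\end{proof}

For an arbitrary finite abelian group $G$, suppose that the form on each Sylow subgroup is split. Then each of these forms is isomorphic to its negative, so the sign in Theorem \ref{tBZ} plays no role and equivalence is decided one prime at a time. Together with the lists in \cite{BZ} for the other cases, this classifies all real graded division algebras whose support has exponent divisible by no fifth power of a prime. For $p$-groups, our results can be summarized as follows.

\begin{theorem}\label{tMain}
Let $p$ be any prime and $n\ge m\ge1$. The classification, up to equivalence, of the Pauli algebras $\cP(G,\beta)$ with $p^nG=0$ and $p^m\beta=0$ is of the following type.
\begin{enumerate}
\item If $m=1$ or $n\le3$, it is finite. Each algebra is a unique tensor product of basic algebras, as in Theorem \ref{tfinite}.
\item If $m\ge2$ and $n=4$, it is tame and not finite. Each algebra is a unique tensor product of algebras $\cP(M)$, as in Theorem \ref{ttame}.
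\item If $m\ge2$ and $n\ge5$, it is wild.
\end{enumerate}
All forms $(G,\beta)$ with these bounds are split if and only if $m=1$ or $n\le4$.
\end{theorem}

\end{document}
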